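\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\pa}{\partial}
\newcommand{\ovr}{\overline}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Bernstein theorem in every dimension for\\ stationary level surfaces of nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve the nonlinear diffusion equation $u_t=\De\phi(u)$ in a domain $\Om\subset\RN$, with initial value $0$ and boundary value $1$, where $\phi'$ lies between two positive constants. Magnanini and Sakaguchi showed that, if $\Om$ is the region above a graph and $u$ has a level surface that does not move in time, then the graph is a hyperplane, provided that it satisfies a restrictive condition at infinity. We remove that condition in every dimension. In fact, it suffices that $\Om$ and its complement contain arbitrarily large balls.

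The proof reduces the problem to a Liouville theorem for harmonic functions with a level surface parallel to the boundary.
\end{abstract}

\section{Introduction}

Let $\Om$ be a domain in $\RN$, $N\ge2$, such that $\pa\Om=\pa(\RN\setminus\ovr\Om)\ne\varnothing$, and let $d(x)$ be the distance of $x$ from $\RN\setminus\Om$. The level sets $\{d=R\}$, $R>0$, are said to be \emph{parallel} to $\pa\Om$. Our subject is the problem
\begin{equation}\label{pb}
u_t=\De\phi(u)\ \text{ in }\Om\times(0,\infty),\quad u=1\ \text{ on }\pa\Om\times(0,\infty),\quad u=0\ \text{ on }\Om\times\{0\},
\end{equation}
where
\begin{equation}\label{phi}
\phi\in C^2(\RR),\qquad \phi(0)=0,\qquad 0<\de_1\le\phi'\le\de_2 .
\end{equation}
A solution is a bounded function in $C^{2,1}(\Om\times(0,\infty))\cap C^0(\ovr\Om\times(0,\infty))$ that tends to $0$ in $L^1_{loc}(\Om)$ as $t\to0$. It is unique, and it exists if $\pa\Om$ is of class $C^2$ (see \cite{MS4}). For rougher domains we assume that it exists.

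We say that $\Ga$ is a \emph{stationary level surface} of $u$ if there are a non-empty open set $G$ and a function $a$ such that
\begin{equation}\label{stat}
\ovr G\subset\Om,\quad \Ga=\pa G\text{ is of class }C^1,\quad u(x,t)=a(t)\ \text{ on }\Ga\times(0,\infty).
\end{equation}

Our motivation comes from the work of Magnanini and Sakaguchi. They proved that a bounded domain with such a surface is a ball (\cite{MS1} for the heat equation, \cite{MS2} for general $\phi$). They then took up the corresponding Bernstein problem: if
\begin{equation}\label{epi}
\Om=\{(x',x_N):x_N>f(x')\},\qquad f\in C^0(\RR^{N-1}),
\end{equation}
and $u$ has a stationary level surface, must $f$ be affine?

For nonlinear $\phi$, the answer is positive if $f(x'+y')-f(x')$ has a limit as $|x'|\to\infty$ for each $y'$ \cite[Theorem 2.3]{MS4}. Sakaguchi \cite{Sa1} enlarged the admissible class of graphs. Both results use the sliding method of \cite{BCN}, which needs control on the differences between $f$ and its translates. As far as we know, the question for arbitrary $f$ has remained open, even for $N=2$.

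Our main theorem answers it, and does not require $\pa\Om$ to be a graph.

\begin{theorem}\label{main}
Let $N\ge2$, let $\phi$ satisfy \eqref{phi} and let $u$ be the solution of \eqref{pb}. Suppose that both $\Om$ and $\RN\setminus\Om$ contain arbitrarily large balls.

If $u$ has a stationary level surface, then $\Om$ is a half-space.
\end{theorem}

\begin{corollary}\label{cor}
Let $\Om$ be given by \eqref{epi}. If a non-empty level set $\{x\in\Om:u(x,t)=a(t)\}$ of the solution of \eqref{pb} is independent of $t>0$, then $f$ is affine.
\end{corollary}

Thus, there is no restriction on the dimension, on the growth or oscillation of $f$, or on the size of $\phi''$. The balls in Theorem \ref{main} serve only to identify the function $a$. If $U(s,t)$ denotes the solution of \eqref{pb} in the half-line $\{s>0\}$, we have the following result, in which the size of $\Om$ plays no role.

\begin{theorem}\label{history}
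Let \eqref{phi} and \eqref{stat} hold, with $a(t)=U(R,t)$ for some $R>0$ and all $t>0$. Then $\Om$ is a half-space.
\end{theorem}

The starting point of the proofs is an idea of Ciraolo, Magnanini and Sakaguchi \cite{CMS} (see also \cite{MS2}). If a level surface $\Ga=\pa G$ is parallel to the boundary, then $\Om=G+B_R(0)$. Hence a contact of $\pa\Om$ with a comparison set produces a contact on $\Ga$. This takes place inside $\Om$, where the solution is smooth and its value is known, so no regularity of $\pa\Om$ is needed. In \cite{CMS} the comparison sets are the reflected caps of the method of moving planes. In our setting the planes have no position to start from, and we use large balls on the two sides of $\pa\Om$ instead. They give $a(t)=U(R,t)$.

We then look at both ends of the time axis. As $t\to0$ we obtain two opposite inequalities for the curvatures of $\Ga$. As $t\to\infty$ we obtain a harmonic function $h$ that vanishes on $\pa\Om$, equals $R$ on $\Ga$, and satisfies $|Dh|\le1$ in $G$. We show that $1-|Dh|$ decays exponentially with the distance from the curved part of $\Ga$. By Harnack's inequality, it cannot do so unless it vanishes identically. The use of $1-|Dh|$ is familiar from the Bernoulli problem (see \cite{AC}), and barriers built on self-similar solutions already appear in \cite{MS4}.

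Let us compare this with the literature on the heat equation. There, a linear balance law yields a Weingarten equation for $\pa\Om$. It settles the Bernstein problem if $N=3$ or $f$ is Lipschitz \cite{MS3}, or if $f$ has bounded oscillation on unit balls \cite{Sa1}. For the Cauchy problem in $\RR^3$ there is a complete classification \cite{MPS}. The balance law is not available for nonlinear $\phi$, and we make no use of linear structure. For nonlinear diffusion, Sakaguchi \cite{Sa2} has recently studied a different question, in which the stationary surface is the initial interface of a Cauchy problem. His conclusion for graphs requires $N\le8$ or a bounded gradient, in accordance with the existence of non-flat minimal graphs \cite{BDG}.

Section \ref{s2} derives the properties of $\Ga$ and $h$. Section \ref{s3} contains the Liouville theorem. The results above are deduced in Section \ref{s4}.

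\section{Diffusion with a stationary level surface}\label{s2}

We divide $\phi$ by $\phi(1)$ and rescale time, so that $\phi(1)=1$. With $\beta=\phi^{-1}$ and $k=\phi'\circ\beta$, the function $v=\phi(u)$ solves $\pa_t\beta(v)=\De v$, that is, $v_t=k(v)\De v$.

By \cite{AP} (see also \cite[Section 3]{MS4}), $\phi(U(s,t))=F(s/\sqrt t)$, where
\[
k(F)F''+\tfrac12\,\xi F'=0\ \text{ and }\ F'<0\ \text{ on }[0,\infty),\qquad F(0)=1,\quad F(\infty)=0 .
\]
In particular $F$ is convex, and $F(\xi)\ge1-\mu\xi$ with $\mu=-F'(0)>0$. If $\psi=\psi(x,t)>0$ is smooth and $v_\psi=F(\psi/\sqrt t)$, then
\begin{equation}\label{calc}
\pa_tv_\psi-k(v_\psi)\De v_\psi=\frac{|F'(\psi/\sqrt t)|}{\sqrt t}\Big[k(v_\psi)\De\psi-\psi_t+\frac{\psi}{2t}\,(1-|D\psi|^2)\Big].
\end{equation}

\subsection{Comparison results}

The first lemma is standard (compare the appendix of \cite{MS4}).

\begin{lemma}[Weak comparison principle]\label{wcp}
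Let $W$ be open, and let $v_1,v_2$ be bounded and continuous on $\ovr W\times(0,t_0]$ and locally Lipschitz in $W\times(0,t_0)$. Suppose that $\pa_t\beta(v_1)\le\De v_1$ and $\pa_t\beta(v_2)\ge\De v_2$, as distributions, in the open set where $v_1>v_2$.

If $v_1\le v_2$ on $\pa W\times(0,t_0]$ and $(v_1-v_2)_+\to0$ in $L^1_{loc}(W)$ as $t\to0$, then $v_1\le v_2$.
\end{lemma}

\begin{proof}
Kato's inequality gives $\pa_t(\beta(v_1)-\beta(v_2))_+\le\De(v_1-v_2)_+$ in $W\times(0,t_0)$. Integrating in time, we find that $Y=\int_0^t(v_1-v_2)_+\,ds$ satisfies
\[
\De Y\ge(\beta(v_1)-\beta(v_2))_+\ge Y_t/\de_2 .
\]
Since $Y$ is bounded, continuous and zero on the parabolic boundary, the maximum principle for the heat equation gives $Y\le0$.
\end{proof}

In particular, $0\le v\le1$. We set $K=2N\de_2$.

\begin{lemma}\label{balls}
\begin{itemize}
\item[(i)] If $B_r(c)\subset\Om$, then $v\le F\big((r-\sqrt{|x-c|^2+Kt}\,)_+/\sqrt t\big)$ in $B_r(c)$.
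\item[(ii)] If $B_r(c)\cap\Om=\varnothing$, then $v\ge F\big((|x-c|-r+Kt/r)/\sqrt t\big)$ in $\ovr\Om$.
\item[(iii)] Given $\de>0$ and a compact set $S\subset\ovr\Om$, for all small $t$ we have
\[
F\big((d+\de)/\sqrt t\big)\le v\le F\big((d-\de)_+/\sqrt t\big)\quad\text{on }S.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The function $\psi=r-\sqrt{|x-c|^2+Kt}$ satisfies $|D\psi|\le1$ and $k\De\psi\ge\psi_t$. The function $\psi=|x-c|-r+Kt/r$ satisfies $|D\psi|=1$ and $k\De\psi\le\psi_t$ in $\Om$. Thus (i) and (ii) follow from \eqref{calc} and Lemma \ref{wcp}.

The upper bound in (iii) is (i) with $c=x$ and $r=d(x)$. By our assumption on $\pa\Om$, for each $x\in S$ there is a ball $B_r(c)$ disjoint from $\Om$ with $|x-c|-r<d(x)+\de/2$. Finitely many balls serve for all $x\in S$, and (ii) gives the lower bound.
\end{proof}

Statement (iii) is a form of Varadhan's formula (\cite{Va}, \cite{MS2}, \cite{MS4}). Since $F$ is strictly decreasing, it shows that \eqref{stat} forces $d$ to be a positive constant on $\Ga$. After a parabolic rescaling, we have
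\begin{equation}\label{par}
d=1\quad\text{on }\Ga .
\end{equation}

Let $\nu$ be the unit normal to $\Ga$ pointing into $G$, and put $T=\Om\setminus\ovr G$. The next lemma is essentially the one used in \cite{CMS}, and depends only on \eqref{par}.

\begin{lemma}\label{sum}
We have $\Om=G+B_1(0)$, and $d=1+\dist(\cdot,\Ga)$ in $G$. The map $(x,\rho)\mapsto x-\rho\nu(x)$ is a homeomorphism of $\Ga\times(0,1)$ onto $T$ and sends $\Ga\times\{1\}$ onto $\pa\Om$. Moreover, $d(x-\rho\nu(x))=1-\rho$ for $0\le\rho\le1$.
\end{lemma}

\begin{proof}
Every segment from $G$ to $\pa\Om$ crosses $\Ga$, which gives the formula for $d$ in $G$. If $x\in\Ga$ and $y\in\pa\Om$ is nearest to $x$, then $B_1(y)$ misses $G$ and touches $\Ga$ at $x$. Hence $y=x-\nu(x)$ and $d(x-\rho\nu(x))=1-\rho$.

Any point at distance $\rho>0$ from $G$ has the form $x-\rho\nu(x)$. Therefore $G+B_1(0)$ is contained in $\Om$ and its boundary is contained in $\pa\Om$. As $\Om$ is connected, the two sets coincide. Finally, for $0<\rho<1$ the point $x-\rho\nu(x)$ is interior to a minimizing segment. So it has a unique nearest point on $\pa\Om$, which depends continuously on it and determines $x$.
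\end{proof}

\begin{proposition}\label{flat}
If $\Om$ and $\RN\setminus\Om$ contain arbitrarily large balls, then
\begin{equation}\label{prof}
v(x,t)=F(1/\sqrt t)\quad\text{on }\Ga\times(0,\infty).
\end{equation}
\end{proposition}

\begin{proof}
Take $c\in G$ with $r=d(c)$ large. There is $x\in\Ga$ with $|x-c|=r-1$. We use Lemma \ref{balls}(i) at $x$ and let $r\to\infty$ to get $\phi(a(t))\le F(1/\sqrt t)$.

Next, take a large ball $B_r(c)$ disjoint from $\Om$ and touching $\pa\Om$. By Lemma \ref{sum}, the contact point is $x-\nu(x)$ for some $x\in\Ga$. As $B_1(x)\subset\Om$, we have $|x-c|=r+1$. Lemma \ref{balls}(ii) then gives the opposite inequality as $r\to\infty$.
\end{proof}

For the rest of this section we assume only \eqref{par} and \eqref{prof}.

\subsection{Large times: a harmonic function}

For $\tau\ge1$, put
\[
\ep_\tau=\frac1{2\mu\sqrt\tau},\qquad h_\tau(x)=\ep_\tau\int_0^\tau[1-v(x,t)]\,dt .
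\]

\begin{proposition}\label{harm}
Along a sequence $\tau\to\infty$, $h_\tau$ converges locally uniformly in $\Om$ to a harmonic function $h\in C^0(\ovr\Om)$ such that
\[
h\ge0,\qquad h=0\ \text{ on }\pa\Om,\qquad h<1\ \text{ in }T,\qquad h=1\ \text{ and }\ \pa_\nu h>0\ \text{ on }\Ga .
\]
In particular, $\Ga$ is of class $C^\infty$.
\end{proposition}

\begin{proof}
The function $h_\tau$ is bounded, non-negative, continuous on $\ovr\Om$ and zero on $\pa\Om$, and
\[
-\De h_\tau=\ep_\tau\,u(\cdot,\tau)\in[0,\ep_\tau].
\]
By \eqref{prof}, on $\Ga$ it equals a constant $c_\tau\le1$, and $c_\tau\to1$. Harnack's inequality gives a harmonic limit $h$ with $h=1$ on $\Ga$. It also gives $|Dh_\tau|\le C$ in $B_{1/2}(x)$, with $C$ independent of $\tau$ and of $x\in\Ga$.

Extend $h_\tau$ by zero, so that $\De h_\tau\ge-\ep_\tau$ in $\RN$, and let $S_\tau=\sup_Th_\tau$. Let $z=x-\rho\nu(x)\in T$ and $0<\theta<1/4$. The ball $B_\rho(z)$ misses $G$, so $h_\tau\le S_\tau$ there. On the ball of radius $\theta\rho$ internally tangent to it at $x$, we have $h_\tau\le1+2C\theta$. The mean value inequality yields
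\[
h_\tau(z)\le(1-\theta^N)S_\tau+\theta^N(1+2C\theta)+\ep_\tau .
\]
Thus $S_\tau\le1+2C\theta+\theta^{-N}\ep_\tau$. It follows that $\limsup S_\tau\le1$ and $h\le1$ in $T$.

Given $y\in\pa\Om$, choose $r<1$ such that $u(\cdot,1)\ge1/2$ in $\Om\cap B_r(y)$. For $\Lambda$ large, $\Psi=\Lambda h_1+2|x-y|^2/r^2$ satisfies $\De\Psi\le-1$ in this set. Hence $h_\tau\le\Psi$ there for large $\tau$, and so $h(x)\to0$ as $x\to y$.

By Lemma \ref{sum}, $h$ is therefore non-constant in each component of $T$, and $h<1$ in $T$. Hopf's lemma in the ball $B_{1/2}(x-\nu(x)/2)\subset T$ gives $\pa_\nu h(x)>0$. So $\Ga$ is locally a regular level set of $h$.
\end{proof}

\subsection{Short times: two curvature inequalities}

Let $\ka_1,\dots,\ka_{N-1}$ be the principal curvatures of $\Ga$, with the sign that makes them positive if $G$ is a ball. By Lemma \ref{sum}, $\ka_j\ge-1$.

\begin{proposition}\label{curv}
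We have
\begin{equation}\label{signs}
\sum_j\ka_j\ge0\ \text{ on }\Ga,\qquad \sum_j\frac{\ka_j}{1+\ka_j}\le0\ \text{ wherever }\min_j\ka_j>-1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $W\subset\Om$ be a bounded open neighborhood of $x_0\in\Ga$ whose boundary is the union of two compact sets $S_0$ and $S_1$. Let $\psi\in C^2(W)\cap C^0(\ovr W)$ be positive in $W$, with $\psi(x_0)=1$. We claim that neither of the following can hold:
\begin{itemize}
\item[(A)] $|D\psi|\le1$ and $\De\psi>0$ in $W$, $\ \psi=0$ on $S_0$, $\ \psi<d$ on $S_1$;
\item[(B)] $|D\psi|\ge1$ and $\De\psi<0$ in $W$, $\ d=0$ on $S_0$, $\ \psi>d$ on $S_1$.
\end{itemize}
In case (A), $v_\psi$ is a strict supersolution by \eqref{calc}. By Lemma \ref{balls}(iii), $v\le v_\psi$ on $\pa W$ for small $t$, and hence in $W$. By \eqref{prof}, equality holds at the interior point $x_0$ for every $t$. At that point, then, $v_t=\pa_tv_\psi$ and $\De v\le\De v_\psi$, which contradicts strictness. Case (B) is excluded in the same way, with the inequalities reversed.

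Suppose now that $\sum\ka_j(x_0)<0$. Let $\Ga'$ be the paraboloid tangent to $\Ga$ at $x_0$, with the same principal directions and with curvatures $\ka_j(x_0)+\de>-1$ whose sum is still negative. Denote its normal by $\nu'$ and its curvatures by $\ka_j'$. For small $r$, the set
\[
W=\{x-\rho\nu'(x):\ x\in\Ga',\ |x-x_0|<r,\ -r<\rho<1\}
\]
has $(x,\rho)$ as smooth coordinates up to its boundary. Let $S_0$ be the part of $\pa W$ where $\rho=1$, and $S_1$ the closure of the rest. The function $\sigma=1-\rho$ satisfies $|D\sigma|=1$ and
\[
\De\sigma=-\sum_j\frac{\ka_j'}{1+\rho\ka_j'}\ge c>0,
\]
with $c$ independent of small $r$, because the sum is non-increasing in $\rho$.

Near $x_0$, the closed inner side of $\Ga'$ lies in $G\cup\{x_0\}$. It follows that $\sigma\le d$ on $\ovr W$, strictly if $x\ne x_0$. Indeed, for $\rho\ge0$ we have $d(x-\rho\nu')\ge d(x)-\rho$. For $\rho<0$, the closed ball with center $x-\rho\nu'$ and radius $|\rho|$ lies on the inner side of $\Ga'$ and meets $\Ga'$ only at $x$. Thus $W\subset\Om$, and $\psi=\sigma-(\sigma-1)_+^3$ satisfies (A) for small $r$, a contradiction.

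Finally, suppose that $\min\ka_j(x_0)>-1$ and that the second sum in \eqref{signs} is positive at $x_0$. Define $W$ with $\Ga$ in place of $\Ga'$. Then $\sigma=d$ and $\De d\le-c<0$ on $\ovr W$. Put $\psi=d+(d-1)_+^3+\de|x-x_0|^2$, where $x\in\Ga$ is the first coordinate. The gradient of the last term is orthogonal to $Dd$. Hence $\psi$ satisfies (B) if first $r$ and then $\de$ are chosen small, again a contradiction.
\end{proof}

The first inequality in \eqref{signs} has the well-known consequence (see \cite{LLL})
\begin{equation}\label{super}
\De d\le0\quad\text{in }G,\text{ as a distribution}.
\end{equation}
Indeed, $d$ is locally semiconcave in $G$. At almost every point $\De d=-\sum\ka_j/(1-s\ka_j)\le-\sum\ka_j$, where $s=d-1$ and the curvatures are taken at the nearest point of $\Ga$.

\begin{proposition}\label{hd}
We have $h\le d$ in $G$.
\end{proposition}

\begin{proof}
By \eqref{super}, $F(d/\sqrt t)$ is a weak subsolution in $G$, and it equals $v$ on $\Ga$. Lemma \ref{wcp} gives $v\ge F(d/\sqrt t)\ge1-\mu d/\sqrt t$ in $G$. Therefore $h_\tau\le d$.
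\end{proof}

\section{Harmonic functions with a level surface parallel to the boundary}\label{s3}

The parabolic equation plays no role in this section.

\begin{theorem}\label{liou}
Let $\Om$ be a domain, and let $G$ be a non-empty open set with $\ovr G\subset\Om$, whose boundary $\Ga$ is smooth and satisfies \eqref{par} and \eqref{signs}. Suppose that $h\in C^0(\ovr\Om)$ is harmonic in $\Om$ and that
\[
0\le h\le\max(d,1),\qquad h=0\ \text{ on }\pa\Om,\qquad h=1\ \text{ and }\ \pa_\nu h>0\ \text{ on }\Ga .
\]
Then $\Om$ is a half-space.
\end{theorem}

If $h$ is affine, then $\Om$ is open and closed in the half-space $\{h>0\}$, and there is nothing to prove. \emph{We assume throughout this section that $h$ is not affine}, and look for a contradiction.

\subsection{Gradient estimates and flat sequences}

For $x\in\Ga$ we have $0\le h\le2$ in $B_1(x)$, so the derivatives of $h$ in $\ovr{B_{1/2}(x)}$ are bounded independently of $x$.

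\begin{lemma}\label{grad}
The function $p=1-|Dh|$ is positive and superharmonic in $G$. Moreover,
\begin{equation}\label{logp}
|D\log p|\le\frac{N}{\dist(\cdot,\Ga)}\ \text{ a.e. in }G,\qquad \pa_\nu p\le0\ \text{ on }\Ga .
\end{equation}
\end{lemma}

\begin{proof}
On $\Ga$ we have $|Dh|=\pa_\nu h\le\pa_\nu d=1$. For $z\in G$, $h$ is non-negative in $B_{d(z)}(z)$ and $h(z)\le d(z)$, so $\Lambda=\sup_G|Dh|\le N$. Suppose that $\Lambda>1$ and let $|Dh(z_n)|\to\Lambda$. The points $z_n$ stay away from $\Ga$. A subsequence of $h(z_n+d(z_n)x)/d(z_n)$ converges in $B_1(0)$ to a non-negative harmonic function, whose value at $0$ is at most $1$. The modulus of its gradient has the local maximum $\Lambda$ at $0$. So the limit is affine with slope $\Lambda>1$, which is impossible. Thus $p\ge0$.

Now, $p$ is the minimum over unit vectors $e$ of the functions $1-e\cdot Dh$, which are harmonic and non-negative in $G$. They satisfy
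\begin{equation}\label{quad}
|Dh-e|^2\le2(1-e\cdot Dh).
\end{equation}
None of them can vanish at a point of $G$, for then $h$ would be affine. Hence $p$ is positive and superharmonic, and it inherits the gradient estimate for positive harmonic functions. Finally, on $\Ga$ we have $\pa_\nu|Dh|=h_{\nu\nu}=|Dh|\sum\ka_j\ge0$.
\end{proof}

We measure the deviation from flatness at $x\in\Ga$ by
\[
m(x)=\max_{\ovr{B_{1/2}(x)}}|D^2h|^2+\max_{0\le\rho\le1}\big|(h-d)(x-\rho\nu(x))\big| .
\]
This function is bounded and continuous, and it is positive because $h$ is not affine. We write $\Ga(x,r)$ for the closed intrinsic ball of $\Ga$ with center $x$ and radius $r$, and $|A|^2=\sum\ka_j^2$. Note that $|A|\le|D^2h|/|Dh|$.

Given a sequence $x_n\in\Ga$, we apply rigid motions that take $x_n$ to the point $e_N$ and $\nu(x_n)$ to the vector $e_N$. We denote the transformed objects by $\Om_n$, $G_n$, $\Ga_n$, $h_n$, $d_n$, $p_n$. Then $0\in\pa\Om_n$, so $0\le h_n\le1+|x|$. We call the sequence \emph{flat} if $h_n\to x_N$ uniformly in a neighborhood of $e_N$, where $x_N$ is the last coordinate function.

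\begin{lemma}\label{seq}
A sequence $x_n$ is flat if and only if $m(x_n)\to0$. For a flat sequence and each fixed $M\ge2$ the following hold, with $C$ depending only on $N$.
\begin{itemize}
\item[(i)] Each compact subset of $\{x_N>0\}$ lies in $\Om_n$ for large $n$, and $h_n\to x_N$ smoothly on it. In the cylinder $\{|x'|\le M,\ 1/4\le x_N\le M\}$, $\Ga_n$ is a graph $x_N=1+\zeta_n(x')$ with $G_n$ above it, and $\zeta_n\to0$ smoothly.
\item[(ii)] Call this graph $\Ga_n^M$, and let $T_n^M=\{x-\rho\nu(x):x\in\Ga_n^M,\ 0\le\rho\le1\}$. For large $n$,
\[
p(x_n)+\max_{0\le s\le1}|h_n(se_N)-s|\le C\Big(\max_{\Ga_n^M}|A|^2+M^{-2}\max_{T_n^M}|h_n-d_n|\Big).
\]
\item[(iii)] For large $n$, $\ p(x_n+\nu(x_n))\le C\,p(x_n)$.
\item[(iv)] The maximum of $m$ on $\Ga(x_n,M)$ tends to $0$.
\end{itemize}
\end{lemma}

\begin{proof}
If $m(x_n)\to0$, then $D^2h_n\to0$ in $B_{1/2}(e_N)$ and $h_n(se_N)\to s$ for $0\le s\le1$. As $Dh_n(e_N)$ is parallel to $e_N$, the sequence is flat. The converse is contained in (iv).

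(i) Let $O$ be the union of all domains that contain $e_N$ and lie in $\Om_n$ for all large $n$. By compactness and unique continuation, $h_n\to x_N$ locally smoothly in $O$. If $z\in O$ and $z_N>1$, then eventually $h_n(z)>1$. So $d_n(z)\ge h_n(z)\to z_N$, and $B_{z_N}(z)\subset O$. It follows that $O$ contains $\{x_N>1\}$, and then also $\{x_N>0\}$.

In the cylinder, $\{h_n=1\}$ is a graph as described. The region above it lies in $G_n$, since $h_n>1$ there. The region below it is connected, misses $\Ga_n$ and contains $e_N/2\notin G_n$. So the graph is precisely the part of $\Ga_n$ in the cylinder.

(ii) In $T_n^M$ we have $\De d_n=-\sum\ka_j/(1+\rho\ka_j)$. The sum is non-increasing in $\rho$. By \eqref{signs}, it is non-negative at $\rho=0$ and non-positive at $\rho=1$. Hence, for large $n$,
\[
|\De d_n|\le\sum_j\frac{\ka_j^2}{1+\ka_j}\le2|A|^2\le1 ,
\]
and in particular $\De[d_n(1-d_n)]\le-1$. Put
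\[
S=\max_{T_n^M}|h_n-d_n|,\quad \Lambda=2\max_{\Ga_n^M}|A|^2+\frac{8NS}{M^2},\quad \Psi=\frac{4S|x'|^2}{M^2}+\Lambda\,d_n(1-d_n).
\]
Then $\De\Psi\le-|\De(h_n-d_n)|$. The function $h_n-d_n$ vanishes for $\rho=0$ and $\rho=1$, while $\Psi\ge S$ on the lateral boundary of $T_n^M$. Thus $|h_n-d_n|\le\Psi$ in $T_n^M$. On the axis this reads $|h_n(se_N)-s|\le\Lambda s(1-s)$, and letting $s\to1$ gives $p(x_n)\le\Lambda$.

(iii) Let $z=2e_N$. By (i) and \eqref{logp}, $p_n\ge c\,p_n(z)$ in $\ovr{B_{1/2}(z)}$, with $c=c(N)>0$. In $G_n\cap\{1/2<|x-z|<3/2\}$ consider
\[
w=p_n-2^{-N}c\,p_n(z)\big(|x-z|^{-N}-(3/2)^{-N}\big).
\]
It is superharmonic, and non-negative on the two spherical parts of the boundary. On the part of the boundary lying in $\Ga_n$ we have $(z-x)\cdot\nu\to1$, so $\pa_\nu w<0$ by \eqref{logp}. The minimum of $w$ cannot be attained there. Hence $w(e_N)\ge0$, which is (iii).

(iv) By (i), any sequence $\tilde x_n\in\Ga(x_n,M)$ is flat, so it suffices to prove that $m(x_n)\to0$. The first term in $m(x_n)$ tends to $0$ by (i). Since $|h_n-d_n|\le1$ on $T_n^M$, (ii) shows that the upper limit of the second term is at most $C/M^2$, for every $M$.
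\end{proof}

The next lemma again relies on a contact inside $\Om$.

\begin{lemma}\label{exist}
A flat sequence exists.
\end{lemma}

\begin{proof}
First, $d$ is unbounded. Suppose that $d\le L$, and let $S=\sup_Gh$, so that $1<S\le L$. Take $z\in G$ and $0<\theta<1$, and let $B$ be the largest ball in $G$ centered at $z$. Inside $B$, take the ball that is smaller by the factor $\theta$ and tangent to $B$ at a point of $\Ga$. There $h\le1+2\theta L$, as $|Dh|\le1$. The mean value property gives $h(z)\le(1-\theta^N)S+\theta^N(1+2\theta L)$. Thus $S\le1+2\theta L$ for all $\theta$, which is false.

Choose $z_n$ with $L_n=d(z_n)\to\infty$, and let $x_n\in\Ga$ be nearest to $z_n$. In the normalized coordinates $z_n=L_ne_N$. We have $d_n(se_N)=s$ for $0\le s\le L_n$ and, locally uniformly,
\begin{equation}\label{low}
d_n(x)\ge L_n-|x-z_n|=x_N-o(1).
\end{equation}
By \eqref{super} and the strong minimum principle, every limit of $d_n-x_N$ vanishes in $\{x_N>1\}$. So $d_n\to x_N$ locally uniformly in $\{x_N\ge1\}$.

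Fix $M\ge2$. For $|x'|\le M$, let $y\in\pa\Om_n$ be nearest to $(x',2)$. Its distance from $(x',2)$ tends to $2$, and $y_N\le o(1)$ by \eqref{low}. Hence $y=(x',0)+o(1)$. The ball $B_1(y)$ misses $\ovr{G_n}$. In the cylinder $\{|x'|\le M,\ 0\le x_N\le2\}$, therefore, the points with $x_N\le1-o(1)$ lie outside $\ovr{G_n}$, and those with $x_N\ge1+o(1)$ lie in $G_n$.

If $x$ is a point of $\Ga_n$ in this cylinder, \eqref{low} at $x-\nu(x)\in\pa\Om_n$ shows that $\nu(x)=e_N+o(1)$. So $\Ga_n$ is a graph there, and it converges to $\{x_N=1\}$ in $C^1$. Define $T_n^M$ over this graph as before. By Lemma \ref{sum}, its boundary consists of a part of $\Ga_n$, a part of $\pa\Om_n$ and a lateral part. For each $\de>0$ and large $n$, the harmonic function
\[
x_N+\de+4M^{-2}\big(|x'|^2+(N-1)x_N(1-x_N)\big)
\]
lies above $h_n$ on all three parts, and hence in $T_n^M$.

Let $h_\infty$ be any subsequential limit of $h_n$ in $\{x_N>0\}$. Letting $\de\to0$ and $M\to\infty$, we obtain $h_\infty(se_N)\le s$ for $0<s<1$. Also $h_\infty\le x_N$ in $\{x_N>1\}$, and $h_\infty(e_N)=1$. Thus $x_N-h_\infty$ is non-negative and harmonic in $\{x_N>1\}$, and it vanishes at $e_N$ together with its normal derivative. By Hopf's lemma, $h_\infty=x_N$.
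\end{proof}

\subsection{The proof of Theorem \ref{liou}}

The decisive step is the following decay estimate.

\begin{lemma}\label{decay}
There are $M_0,m_0>0$ such that
\[
m(x)\le\tfrac12\max_{\Ga(x,M_0)}m\qquad\text{whenever }m(x)\le m_0 .
\]
\end{lemma}

\begin{proof}
Otherwise there are points $x_n$ with $\ep_n^2=m(x_n)\to0$ and $m\le2\ep_n^2$ on $\Ga(x_n,n)$. They form a flat sequence. We have $\zeta_n(0)=0$, $D\zeta_n(0)=0$, and $D^2\zeta_n=O(\ep_n)$ on bounded sets. We study the harmonic functions
\[
w_n=(h_n-x_N)/\ep_n
\]
on compact subsets of three overlapping regions.

In $\{0<x_N<1\}$, the bound on $m$ gives $h_n=d_n+O(\ep_n^2)$. Since $D\zeta_n=O(\ep_n)$, Lemma \ref{sum} gives $d_n=x_N-\zeta_n(x')+O(\ep_n^2)$. Hence
\begin{equation}\label{indep}
w_n=-\zeta_n(x')/\ep_n+O(\ep_n),
\end{equation}
and $w_n$ is bounded.

In $\{1/2<x_N<3/2\}$, the bound on $m$ gives $|D^2w_n|^2\le2$. So $w_n$ is bounded there too.

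In $\{x_N>1\}$ we use $p_n$. By Lemma \ref{seq}(ii)--(iii), $p_n(2e_N)\le C\ep_n^2$. Let $\omega_n$ be the direction of $Dh_n(2e_N)$, and put
\[
g_n=(1-\omega_n\cdot Dh_n)/\ep_n^2,\qquad b_n=(\omega_n-e_N)/\ep_n .
\]
The functions $g_n$ are positive and harmonic in $G_n$, and $g_n(2e_N)\le C$. By Harnack's inequality they are locally bounded in $\{x_N>1\}$. By \eqref{quad}, $|Dw_n-b_n|^2\le2g_n$. Evaluating at $\frac54e_N$ shows that $b_n$ is bounded, and then so is $w_n$, locally.

Along a subsequence, therefore, $w_n\to w$ locally smoothly in $\{x_N>0\}$, $b_n\to b$, and $g_n\to g$ in $\{x_N>1\}$. Here $w$ and $g$ are harmonic and
\begin{equation}\label{growth}
|Dw-b|^2\le2g\quad\text{in }\{x_N>1\}.
\end{equation}
By \eqref{indep} and analyticity, $w$ depends only on $x'$. Its Hessian is then bounded and harmonic in $\RR^{N-1}$, and hence constant. By the Poisson--Herglotz formula \cite[Chapter 7]{ABR}, $g$ grows at most linearly along each ray $s\mapsto e_N+s(\xi,1)$. If $D^2w\ne0$, the left side of \eqref{growth} grows quadratically along one of these rays. Thus $D^2w=0$.

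It follows that the first term in $m(x_n)$ is $o(\ep_n^2)$, and that $|A|^2=o(\ep_n^2)$ on $\Ga_n^M$ for each $M$. By Lemma \ref{seq}(ii), the second term in $m(x_n)$ is at most $o(\ep_n^2)+2C\ep_n^2/M^2$. For large $M$, this contradicts $m(x_n)=\ep_n^2$.
\end{proof}

We can now conclude. Put $\gamma=(\log2)/M_0$, fix $L\ge2$ with $4N/L<\gamma$, and define
\[
P(x)=p(x+L\nu(x)).
\]
There are $m_1\in(0,m_0]$ and $C$ such that every $x\in\Ga$ with $m(x)\le m_1$ has these properties:
\begin{itemize}
\item[(a)] $|A(x)|\le1/L$, and for $1/4\le s\le L$ the point $x+s\nu(x)$ lies in $G$, at distance at least $s/2$ from $\Ga$;
\item[(b)] $P(x)\le C\max_{\Ga(x,4)}m$.
\end{itemize}
Indeed, it suffices to check them along flat sequences. Property (a) follows from Lemma \ref{seq}(i). Together with \eqref{logp}, it gives $P(x)\le L^{2N}p(x+\nu(x))$. Property (b) then follows from Lemma \ref{seq}(iii) and from Lemma \ref{seq}(ii) with $M=2$.

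Let $\ell(x)$ be the intrinsic distance on $\Ga$ from $x$ to the closed set $Z=\{m\ge m_1\}$. Iterating Lemma \ref{decay}, we get
\begin{equation}\label{exp}
m(x)\le e^{-\gamma\ell(x)}\sup_\Ga m .
\end{equation}
In particular $\ell$ is finite, because $m>0$.

Let $x_n$ be the flat sequence of Lemma \ref{exist}. By Lemma \ref{seq}(iv), $\ell_n=\ell(x_n)\to\infty$. By (b) and \eqref{exp}, $P(x_n)\le Ce^{-\gamma\ell_n}$.

Since $\Ga$ is complete, there is a unit speed geodesic of length $\ell_n$ from $x_n$ to a point $\tilde x_n\in Z$. Along it $m\le m_1$, and $m(\tilde x_n)=m_1$. By (a), as $x$ runs along the geodesic, the point $x+L\nu(x)$ moves with speed at most $2$ and stays at distance at least $L/2$ from $\Ga$. Thus \eqref{logp} gives
\[
P(\tilde x_n)\le e^{4N\ell_n/L}P(x_n)\le Ce^{(4N/L-\gamma)\ell_n}\longrightarrow0 .
\]

Now normalize the coordinates at $\tilde x_n$. By (a) and \eqref{logp}, $p_n(\frac32e_N)\to0$. By Harnack's inequality and \eqref{quad}, every limit of $h_n$ in $B_1(e_N)$ is affine with unit gradient near $\frac32e_N$, and hence in all of $B_1(e_N)$. Such a limit equals $1$ at $e_N$, and its gradient there is a non-negative multiple of $e_N$. So it is $x_N$.

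The sequence $\tilde x_n$ is therefore flat, and $m(\tilde x_n)\to0$. This contradicts $m(\tilde x_n)=m_1$, and Theorem \ref{liou} is proved.\qed

\section{Half-space theorems for nonlinear diffusion}\label{s4}

\begin{proof}[Proof of Theorem \ref{history}]
By Lemma \ref{balls}(iii), $d=R$ on $\Ga$. After rescaling, \eqref{par} and \eqref{prof} hold. Propositions \ref{harm}, \ref{curv} and \ref{hd} provide all the assumptions of Theorem \ref{liou}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Proposition \ref{flat} with Theorem \ref{history}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $f$ is locally bounded, $\Om$ and its complement contain arbitrarily large balls. Comparison with vertical translates and the strong maximum principle give $0<u<1$ and $\pa u/\pa x_N<0$ in $\Om\times(0,\infty)$, as in \cite[(2.2)]{MS4}. Hence the level set is a $C^1$ hypersurface. It bounds the set $G=\{x\in\Om:u(x,1)<a(1)\}$, whose closure lies in $\Om$. Thus \eqref{stat} holds and Theorem \ref{main} applies.
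\end{proof}

\begin{rmk}
Large balls are needed on both sides in Theorem \ref{main}. If $\Om$ is a ball, a slab or a spherical cylinder, only its complement contains them. If $\Om$ is the exterior of a ball or of a spherical cylinder, only $\Om$ does. In all these cases $u$ is a function of $d$ and $t$, and so it has stationary level surfaces.
\end{rmk}

\begin{rmk}
The papers \cite{MS4} and \cite{Sa1} also treat the Cauchy problem whose initial value is the characteristic function of $\RN\setminus\Om$. Our argument does not cover it, since it uses the condition $h=0$ on $\pa\Om$. Nor does it cover the porous medium and fast diffusion equations, for which \eqref{phi} fails and we do not know that a stationary level surface is parallel to the boundary.
\end{rmk}

\end{document}
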